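\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\Gamma}
\newcommand{\nG}{\nabla_\Gamma}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\WW}{\mathrm{W}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\cA}{\mathsf{A}}
\newcommand{\cb}{\mathsf{b}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\cd}{\mathsf{d}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bP}{\mathbf{P}}
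\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\tp}{\mathrm{t}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[A short proof of the scalar $\LL^p$ theory on closed manifolds]
{A short proof of $\LL^p$-based well-posedness and regularity for scalar
elliptic equations on closed manifolds of minimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benavides, Nochetto and Shakipov proved that scalar elliptic equations on a
closed hypersurface are well posed in $\WW^{1,p}$, for all $1<p<\infty$ on a
$C^1$ hypersurface and for $p$ near $2$ on a Lipschitz one. They also proved
$\WW^{m+2,p}$-regularity on $C^{m+1,1}$ hypersurfaces. We give a shorter proof
of their four main theorems that quotes no result on equations with variable
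coefficients. Its only elliptic input is the $\LL^p$-boundedness of one explicit
Fourier multiplier. This yields an inf-sup inequality with a parameter, from
which both the Fredholm property and higher regularity follow. A dimension count
reduces solvability to uniqueness for $p=2$, and one truncation proves
uniqueness.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a compact connected Lipschitz manifold $\G\subset\R^{d+1}$ of dimension
$d\ge2$ with empty boundary, and on it the equation
\begin{equation}\label{eq:pde}
-\dv_\G(\cA\nG u+u\,\cb)+\cc\cdot\nG u+\cd\,u=f,
\end{equation}
understood in the weak sense. Benavides, Nochetto and Shakipov \cite{BNS}
developed the $\LL^p$-based theory of \eqref{eq:pde} under minimal smoothness of
$\G$ and the coefficients. Our aim is to reach their main results by a simpler
argument, which has three parts.
\begin{itemize}
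\item We add $\mu^2u$ to the operator. For large $\mu$, this absorbs the
lower-order terms together with the errors caused by a partition of unity. Hence
\eqref{eq:pde} is a Fredholm problem of index zero in $\WW^{1,p}(\G)$.
\item As $p$ increases, the kernel can only shrink and the kernel of the
transpose can only grow. Their dimensions are equal, so neither changes. It
remains to find the kernel in $\HH^1(\G)$.
\item The local inequality behind the first part, applied to difference
quotients, gives higher regularity.
\end{itemize}

\subsection{Preliminary notation}

Throughout, $1<p<\infty$ and $p^*:=p/(p-1)$. The norm of $\WW^{k,p}(\G)$ is
$\|\cdot\|_{k,p;\G}$, that of $\LL^p(\R^d)$ is $\|\cdot\|_p$, and
$\HH^1:=\WW^{1,2}$. The subscript $\#$ indicates zero mean on $\G$, and $X'$ is
the dual of $X$. Vectors carry the Euclidean norm and matrices the operator norm.
Compactly supported functions are extended by zero. We read $C^{-1,1}$ as
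$\LL^\infty$.

The coefficients are always a matrix field
$\cA:\G\to\R^{(d+1)\times(d+1)}$, not necessarily symmetric, tangential vector
fields $\cb,\cc$, and a scalar field $\cd$. All are bounded and measurable, and
for some $\Lambda>0$
\begin{equation}\label{eq:elliptic}
\xi\cdot\cA(x)\xi\ge\Lambda|\xi|^2
\qquad\text{for a.e.\ $x\in\G$ and all $\xi$ tangent to $\G$ at $x$.}
\end{equation}
The bilinear form of \eqref{eq:pde} is
\[
\ell(u,v):=\int_\G \cA\nG u\cdot\nG v+u\,\cb\cdot\nG v+(\cc\cdot\nG u)v+\cd\,uv .
\]
Its \emph{transpose} $(u,v)\mapsto\ell(v,u)$ is a form of the same kind, with
coefficients $(\cA^T,\cc,\cb,\cd)$.

\subsection{Background}

The proof in \cite{BNS} is the only one we know of the results below in their
full generality. It quotes three theories for variable coefficients in flat
domains: $\WW^{1,p}$-solvability for continuous coefficients
\cite[Lemma~2]{DM}, Meyers' theorem \cite{Meyers}, and $\WW^{k,p}$-solvability
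\cite[Theorems~9.15 and~9.19]{GT}. It writes the datum as a divergence, raises
the integrability of an $\HH^1$ solution along a chain of Sobolev exponents, and
reaches $p<2$ by duality. A second bootstrap and a second duality step handle
the lower-order terms. Uniqueness comes from measuring level sets near the
essential supremum, by means of Poincar\'e and Sobolev inequalities.

Here none of the three flat theories is assumed. We also need no representation
of the datum, no Poincar\'e inequality and no chain of Sobolev exponents. One
argument covers $p<2$ and $p\ge2$, the Lipschitz and $C^1$ settings, and
operators with or without lower-order terms.

A different route to the index is used for rough metrics in general relativity.
One proves a semi-Fredholm estimate, approximates by smooth metrics, and invokes
the smooth theory and the stability of the index; see \cite[Appendix~A]{ALM}, and
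\cite{HMT} for local estimates. The leading coefficients in those works are
H\"older continuous, so they do not cover Theorems~\ref{thm:1} and~\ref{thm:3}.

The devices we use are known, and our contribution is their combination.
Invertibility for a large parameter goes back to Agmon \cite{Agmon} and to
Agranovich and Vishik \cite{AV}; see Krylov \cite{Krylov} for divergence-form
equations in $\R^d$. Simader \cite{Simader} based $\LL^p$ existence and
regularity theory on inf-sup inequalities, and the method of difference quotients
is Nirenberg's. The perturbation argument near $p=2$ is that of Meyers
\cite{Meyers}, which Gr\"oger \cite{Groger} combined with bi-Lipschitz charts.
Comparing kernels in nested spaces is folklore in Fredholm theory. Truncation at
a small height is a standard tool for uniqueness \cite{BGM}. Our proof that
elements of the kernel have one sign is modeled on the treatment of the flat
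Neumann problem by Droniou and V\'azquez \cite{DV}. The $\LL^2$ theory of that
problem with all lower-order terms is due to Kim and Sakellaris \cite{KS}.

\subsection{Statement of the main results}

The following are Theorems~1.1--1.4 of \cite{BNS}, with the same numbering.
Remark~\ref{rem:P} explains a necessary correction to the pointwise equations.
The well-posedness results hold in each of two settings:
\begin{itemize}
\item[(C)] $\G$ is of class $C^1$, $\cA$ is continuous, and $1<p<\infty$;
\item[(L)] $\G$ is of class $C^{0,1}$, $\cA$ is bounded, and $|p-2|<\varepsilon$.
\end{itemize}
The number $\varepsilon>0$ comes from Lemma~\ref{lem:charts} and depends only on
$\G$ and $\cA$. The constants $C$ in the theorems depend only on $\G$, the
coefficients and the indices of the norms.

\begin{thm}[well-posedness for pure diffusion]\label{thm:1}
Assume \textup{(C)} or \textup{(L)}. To every $f\in(\WW^{1,p^*}_\#(\G))'$
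corresponds exactly one $u\in\WW^{1,p}_\#(\G)$ with
\begin{equation}\label{eq:weak1}
\int_\G\cA\nG u\cdot\nG v=\langle f,v\rangle\qquad\forall v\in\WW^{1,p^*}_\#(\G),
\end{equation}
and $\|u\|_{1,p;\G}\le C\|f\|_{(\WW^{1,p^*}_\#(\G))'}$.
\end{thm}

\begin{thm}[higher regularity for pure diffusion]\label{thm:2}
Let $1<p<\infty$ and let $m\ge0$ be an integer. Suppose $\G$ is of class
$C^{m+1,1}$, $\cA$ is of class $C^{m,1}$, and $f\in\WW^{m,p}_\#(\G)$. Then the
solution of \eqref{eq:weak1} lies in $\WW^{m+2,p}_\#(\G)$, obeys
$\|u\|_{m+2,p;\G}\le C\|f\|_{m,p;\G}$, and satisfies $-\dv_\G(\bP\cA\nG u)=f$
a.e. Here $\bP$ is the orthogonal projection onto the tangent space.
\end{thm}

\begin{thm}[well-posedness for the general equation]\label{thm:3}
Assume \textup{(C)} or \textup{(L)}. Suppose that, for some $\lambda>0$ and some
$M\subseteq\G$ of positive measure, one of the following holds:
\begin{subequations}
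\begin{align}
\int_\G(\cd\,w+\cb\cdot\nG w)&\ge\lambda\int_M w
 \qquad\text{for all }0\le w\in\WW^{1,1}(\G),\label{eq:b}\\
\int_\G(\cd\,w+\cc\cdot\nG w)&\ge\lambda\int_M w
 \qquad\text{for all }0\le w\in\WW^{1,1}(\G).\label{eq:c}
\end{align}
\end{subequations}
Then to every $f\in(\WW^{1,p^*}(\G))'$ corresponds exactly one
$u\in\WW^{1,p}(\G)$ with
\begin{equation}\label{eq:weak2}
\ell(u,v)=\langle f,v\rangle\qquad\forall v\in\WW^{1,p^*}(\G),
\end{equation}
and $\|u\|_{1,p;\G}\le C\|f\|_{(\WW^{1,p^*}(\G))'}$.
\end{thm}

\begin{thm}[higher regularity for the general equation]\label{thm:4}
Let $1<p<\infty$ and let $m\ge0$ be an integer. Suppose that
\begin{equation}\label{eq:smooth}
\G\text{ is of class }C^{m+1,1},\qquad \cA,\cb\in C^{m,1},\qquad \cc,\cd\in C^{m-1,1},
\end{equation}
that \eqref{eq:b} or \eqref{eq:c} holds, and that $f\in\WW^{m,p}(\G)$. Then the
solution of \eqref{eq:weak2} lies in $\WW^{m+2,p}(\G)$, obeys
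$\|u\|_{m+2,p;\G}\le C\|f\|_{m,p;\G}$, and satisfies
\begin{equation}\label{eq:strong}
-\dv_\G(\bP\cA\nG u+u\,\cb)+\cc\cdot\nG u+\cd\,u=f\qquad\text{a.e.\ on }\G.
\end{equation}
\end{thm}

\begin{remark}[the projection in the pointwise equations]\label{rem:P}
In \cite{BNS} the pointwise equations are written without $\bP$. The two versions
agree when $\cA$ maps tangent vectors to tangent vectors. In general $\bP$ cannot
be omitted, because the weak form does not see the normal part of $\cA\nG u$. For
example, on the unit sphere take $\cA(x)=\bI+xe_1^T$ and $f=d\,x_1$, where $d$ is
the dimension. Then $u=x_1$ solves \eqref{eq:weak1}, whereas
$-\dv_\G(\cA\nG u)=f-d\,(1-x_1^2)$.
\end{remark}

Sections~\ref{sec:geo} and~\ref{sec:sob} fix the calculus and the function spaces
on $\G$, and Section~\ref{sec:main} proves the four theorems.
Appendix~\ref{app:A} states the functional analysis we use, and
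Appendix~\ref{app:B} contains the multiplier estimate. No result of \cite{BNS} is
used.

\section{Preliminaries on differential geometry}\label{sec:geo}

A \emph{chart} is a bi-Lipschitz map $\chi$ from a bounded open set
$V\subset\R^d$ onto a relatively open subset of $\G$. The manifold is of class
$C^1$ or $C^{k,1}$ if it is covered by charts of that class, and then only such
charts are used. We denote a function on $\chi(V)$ and its pullback to $V$ by the
same letter. The symbols $\nabla$, $\dv$ and $\partial_j$ refer to the variables
in $V$.

The matrix $\bg=(g_{ij}):=(\nabla\chi)^T\nabla\chi$ is bounded and uniformly
positive definite, with inverse $(g^{ij})$. Put $a:=\sqrt{\det\bg}$ and
$\bE:=(\nabla\chi)\bg^{-1}$. With summation over repeated indices,
\begin{equation}\label{eq:calc}
\int_{\chi(V)}u=\int_V a\,u,\qquad \nG u=\bE\nabla u,\qquad
\dv_\G\bF=g^{ij}\,\partial_i\chi\cdot\partial_j\bF,\qquad \bP=(\nabla\chi)\bE^T .
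\end{equation}
In particular, $|\nG u|$ is comparable to $|\nabla u|$, and $\bE^T\bP=\bE^T$.

If $\chi$ is $C^{1,1}$ and $\bF$ is a tangential field of class $\WW^{1,p}$, we
have the classical formula
\begin{equation}\label{eq:div}
\dv_\G\bF=a^{-1}\dv(a\,\bE^T\bF)\qquad\text{a.e.\ in }V.
\end{equation}
Indeed, $\bF=X_k\partial_k\chi$ with $\bX:=\bE^T\bF$. The product rule and
Jacobi's formula for the derivative of a determinant give
\[
\dv_\G\bF=\dv\bX+X_k\,g^{ij}\,\partial_i\chi\cdot\partial_k\partial_j\chi
=\dv\bX+\tfrac12X_k\,g^{ij}\partial_kg_{ij}=\dv\bX+a^{-1}\bX\cdot\nabla a .
\]

\section{Sobolev spaces on \texorpdfstring{$\G$}{Gamma}}\label{sec:sob}

For $\G$ of class $C^{k-1,1}$, the space $\WW^{k,p}(\G)$ consists of the functions
that belong to $\WW^{k,p}_\loc(V)$ in every chart. By the change of variables
theorem \cite[Theorem~3.1.7]{Morrey}, it is enough to check this in one atlas.
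The norm is defined by a finite atlas.

Elementary facts about flat Sobolev spaces carry over chart by chart. The spaces
$\WW^{1,p}(\G)$ are reflexive and decrease as $p$ increases. The embedding
$\WW^{1,p}(\G)\subset\LL^p(\G)$ is compact by Rellich's theorem
\cite[Theorem~9.16]{Brezis}. The product rule holds, and
$\nG u^+=1_{\{u>0\}}\nG u$ \cite[Lemma~7.6]{GT}. Since $\G$ is connected,
$\nG u=0$ implies that $u$ is constant.

For a parameter $\mu\ge1$ we write
\[
D_\mu v:=(\mu v,\nabla v)\quad\text{on }\R^d,\qquad\qquad
\tn{u}_p:=\|(\mu u,\nG u)\|_{0,p;\G}\quad\text{on }\G .
\]
For each $\mu$, $\tn{\cdot}_p$ is an equivalent norm on $\WW^{1,p}(\G)$. The
following two facts hold \emph{uniformly in $\mu\ge1$}. For $u$ compactly
supported in a given chart, $\tn{u}_p$ is comparable to $\|D_\mu u\|_p$, by
\eqref{eq:calc}. Multiplication by a given bounded Lipschitz function is bounded
in either norm, by the product rule.

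\section{The scalar elliptic theory}\label{sec:main}

\subsection{An inf-sup inequality with a parameter}

In a chart, let $\bB:=a\,\bE^T\cA\bE$, and let $\bQ:=\diag(a,\bB)$ be the block
diagonal matrix of size $1+d$. By \eqref{eq:calc},
\begin{equation}\label{eq:Q}
\int_{\chi(V)}\mu^2uv+\cA\nG u\cdot\nG v=\int_V\bQ D_\mu u\cdot D_\mu v .
\end{equation}
We compare this form with that of $\mu^2-\Delta$. The size of the perturbation we
can afford is set by the constants $K_p=K_{p^*}$ of Lemma~\ref{lem:flat}, which
tend to $1$ as $p\to2$.

\begin{definition}[good charts and admissible exponents]
A chart is \emph{$p$-good} if there are a number $t>0$ and a constant
skew-symmetric $d\times d$ matrix $\bS$ such that
\begin{equation}\label{eq:good}
\kappa:=\|\diag(1,\bI+\bS)-t\bQ\|_{\LL^\infty(V)}<1/K_p .
\end{equation}
The exponent $p$ is \emph{admissible} if the $p$-good charts cover $\G$.
\end{definition}

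Neither notion changes if $p$ is replaced by $p^*$, or $\cA$ by $\cA^T$.

\begin{lemma}[existence of good charts]\label{lem:charts}
There is $\varepsilon=\varepsilon(\G,\cA)\in(0,1)$ such that every $p$ with
$|p-2|<\varepsilon$ is admissible. If $\G$ is $C^1$ and $\cA$ is continuous,
every $p\in(1,\infty)$ is admissible.
\end{lemma}

\begin{proof}
Fix a finite atlas. By \eqref{eq:elliptic}, there are $0<\alpha\le\beta$ with
$\zeta\cdot\bQ\zeta\ge\alpha|\zeta|^2$ and $|\bQ|\le\beta$ a.e.\ in all its
charts. Take $\bS=0$ and $t=\alpha/\beta^2$. Then
\[
|\zeta-t\bQ\zeta|^2\le(1-2t\alpha+t^2\beta^2)|\zeta|^2=(1-\alpha^2/\beta^2)|\zeta|^2 .
\]
Thus $\kappa<1$, and \eqref{eq:good} holds for $p$ near $2$.

In the continuous case, given $x\in\G$, take a chart with $\chi(0)=x$. The
symmetric part $\mathbf H$ of $(\bE^T\cA\bE)(0)$ is positive definite. Passing to
the chart $y\mapsto\chi(\mathbf H^{1/2}y)$ replaces $\bE(0)$ by
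$\bE(0)\mathbf H^{-1/2}$. We may therefore assume that
$(\bE^T\cA\bE)(0)=\bI+\bS$ with $\bS$ skew-symmetric. For $t=1/a(0)$, the matrix
in \eqref{eq:good} is continuous and vanishes at $0$. Hence the restriction of
$\chi$ to a small ball about $0$ is $p$-good.
\end{proof}

\begin{lemma}[local inf-sup inequality]\label{lem:local}
Let $\chi:V\to\G$ be $p$-good and let $Z\subset V$ be compact. There is a
constant $C$ such that, for all $\mu\ge1$ and all $w\in\WW^{1,p}(\R^d)$ supported
in $Z$,
\[
\|D_\mu w\|_p\le C\sup_{0\ne v\in C_c^\infty(V)}
\frac{\int_V\bQ D_\mu w\cdot D_\mu v}{\|D_\mu v\|_{p^*}} .
\]
\end{lemma}

\begin{proof}
Call the supremum $\Sigma$, and fix $\eta\in C_c^\infty(V)$ equal to $1$ near
$Z$. Let $\bG=(G_0,\bG')\in C_c^\infty(\R^d;\R^{1+d})$ with $\|\bG\|_{p^*}=1$.
By Lemma~\ref{lem:flat}, the Schwartz solution of
$\mu^2v-\Delta v=\mu G_0-\dv\bG'$ satisfies $\|D_\mu v\|_{p^*}\le K_p$. Test this
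equation with $w$. Since $\bS$ is constant and skew-symmetric, an integration by
parts shows that $\int\bS\nabla w\cdot\nabla v=0$. Therefore
\begin{align*}
\int_{\R^d} D_\mu w\cdot\bG
&=\int_{\R^d}\diag(1,\bI+\bS)D_\mu w\cdot D_\mu v\\
&\le t\int_V\bQ D_\mu w\cdot D_\mu(\eta v)+\kappa K_p\|D_\mu w\|_p
\le C\Sigma+\kappa K_p\|D_\mu w\|_p .
\end{align*}
The supremum of the left-hand side over $\bG$ is $\|D_\mu w\|_p$. As
$\kappa K_p<1$, the last term can be absorbed.
\end{proof}

\subsection{\texorpdfstring{$\LL^p$}{Lp}-based well-posedness}

Define $L_p:\WW^{1,p}(\G)\to(\WW^{1,p^*}(\G))'$ by
$\langle L_pu,v\rangle:=\ell(u,v)$. Let $N_p\subset\WW^{1,p}(\G)$ be its kernel,
and let $N^\tp_{p^*}\subset\WW^{1,p^*}(\G)$ be the kernel of its transpose.

\begin{proposition}[reduction to $p=2$]\label{prop:fredholm}
The spaces $N_2$ and $N_2^\tp$ have the same finite dimension. For every
admissible $p$ we have $N_p=N_2$ and $N^\tp_{p^*}=N^\tp_2$, and the range of
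$L_p$ consists of the functionals that vanish on $N_2^\tp$.
\end{proposition}

\begin{proof}
\textbf{Step 1: Large $\mu$.}
Put $\ell_\mu(u,v):=\ell(u,v)+\mu^2\int_\G uv$. We claim that, for all large
$\mu$,
\begin{equation}\label{eq:global}
\tn{u}_p\le C\,\Sigma(u)\quad\forall u\in\WW^{1,p}(\G),\qquad\text{where}\quad
\Sigma(u):=\sup_{0\ne v\in\WW^{1,p^*}(\G)}\frac{\ell_\mu(u,v)}{\tn{v}_{p^*}} .
\end{equation}
The constants in this step do not depend on $\mu\ge1$. Choose a finite Lipschitz
partition of unity on $\G$, each member of which is compactly supported in a
$p$-good chart. Let $\theta$ be a member, let $\chi:V\to\G$ be its chart, and let
$v\in C_c^\infty(V)$. By \eqref{eq:Q} and the product rule,
\begin{multline*}
\int_V\bQ D_\mu(\theta u)\cdot D_\mu v-\ell_\mu(u,\theta v)\\
=\int_\G u\,\cA\nG\theta\cdot\nG v-v\,\cA\nG u\cdot\nG\theta
-u\,\cb\cdot\nG(\theta v)-(\cc\cdot\nG u+\cd\,u)\,\theta v .
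\end{multline*}
No term on the right contains $\mu$, and in each of them $u$ or $v$ is not
differentiated. By H\"older's inequality, the right-hand side is at most
$C\mu^{-1}\tn{u}_p\tn{v}_{p^*}$. Also
$\ell_\mu(u,\theta v)\le C\,\Sigma(u)\tn{v}_{p^*}$. Lemma~\ref{lem:local} now
gives
\[
\tn{\theta u}_p\le C\,\Sigma(u)+C\mu^{-1}\tn{u}_p .
\]
Summing over the partition and taking $\mu$ large proves \eqref{eq:global}.

\smallskip\noindent
\textbf{Step 2: Counting dimensions.}
Step~1 applies equally to the transposed form with the exponent $p^*$. Fix $\mu$
large enough for both. By Theorem~\ref{thm:FA}(i), $\ell_\mu$ defines an
isomorphism of $\WW^{1,p}(\G)$ onto $(\WW^{1,p^*}(\G))'$. By Rellich's theorem,
$L_p$ differs from it by a compact operator. Theorem~\ref{thm:FA}(ii) shows that
$\dim N_p=\dim N^\tp_{p^*}<\infty$ and that the range of $L_p$ is the annihilator
of $N^\tp_{p^*}$. This holds in particular for the exponent $2$, which is always
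admissible.

If $p\ge2$, then $N_p\subseteq N_2$ and $N_2^\tp\subseteq N^\tp_{p^*}$, whence
\[
\dim N_p\le\dim N_2=\dim N_2^\tp\le\dim N^\tp_{p^*}=\dim N_p .
\]
If $p\le2$, the inclusions and inequalities are all reversed. Either way, both
inclusions are equalities.
\end{proof}

By Lemma~\ref{lem:charts}, the proposition applies in both settings (C) and (L).

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:1}}]
Take $\cb=\cc=0$ and $\cd=0$. If $u\in N_2$ or $u\in N_2^\tp$, then
$\ell(u,u)=0$, so $\nG u=0$ by \eqref{eq:elliptic}. Thus both spaces consist of
the constants. By Proposition~\ref{prop:fredholm}, $L_p$ maps $\WW^{1,p}_\#(\G)$
bijectively onto the functionals that vanish on constants. Restriction identifies
these with $(\WW^{1,p^*}_\#(\G))'$. The estimate follows from the bounded inverse
theorem.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:3}}]
By Proposition~\ref{prop:fredholm} and the bounded inverse theorem, it suffices
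to show that one of $N_2$ and $N_2^\tp$ is trivial. Transposition exchanges these
spaces and also exchanges \eqref{eq:b} and \eqref{eq:c}. So we assume
\eqref{eq:c} and prove that $N_2=\{0\}$.

Suppose $0\ne u\in N_2$. After a change of sign, $\{u>0\}$ has positive measure.
For $s>0$ let
\[
v_s:=\min\{u^+/s,1\}\in\HH^1(\G),\qquad \gamma_s:=\{0<u\le s\},
\qquad\text{so that}\quad\nG v_s=s^{-1}1_{\gamma_s}\nG u .
\]
Condition \eqref{eq:c} applies to $uv_s\ge0$. Together with \eqref{eq:elliptic},
it gives
\begin{align*}
0=\ell(u,v_s)
&=\int_\G\big(\cA\nG u+u(\cb-\cc)\big)\cdot\nG v_s
 +\int_\G\big(\cd\,uv_s+\cc\cdot\nG(uv_s)\big)\\
&\ge s\Lambda\|\nG v_s\|_{0,2;\G}^2
 -s\|\cb-\cc\|_{\LL^2(\gamma_s)}\|\nG v_s\|_{0,2;\G}.
\end{align*}
The sets $\gamma_s$ decrease to the empty set as $s\downarrow0$, so
$\nG v_s\to0$ in $\LL^2(\G)$. Moreover, $v_s\to1_{\{u>0\}}$ in $\LL^2(\G)$. This
indicator function therefore lies in $\HH^1(\G)$ and has zero gradient, so it is
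constant. Hence $u>0$ a.e., and \eqref{eq:c} yields the contradiction
\[
0=\ell(u,1)=\int_\G(\cd\,u+\cc\cdot\nG u)\ge\lambda\int_Mu>0 .\qedhere
\]
\end{proof}

\begin{remark}[a weaker sign condition]
Theorem~\ref{thm:3} remains true if \eqref{eq:b} or \eqref{eq:c} holds only with
$\lambda=0$, provided that $\int_\G\cd>0$. This is the condition of \cite{KS} for
the Neumann problem. Indeed, the proof still gives $u>0$ and $v_s\to1$ in
$\HH^1(\G)$. Since $u\ge sv_s$, we have $0=\ell(u,1)\ge s\,\ell(v_s,1)$. This is
impossible for small $s$, because $\ell(v_s,1)\to\int_\G\cd$.
\end{remark}

\subsection{\texorpdfstring{$\LL^p$}{Lp}-based higher regularity}

For $0\ne h\in\R^d$ put $\delta_hv:=(v(\cdot+h)-v)/|h|$. Recall that
$\|\delta_hv\|_q\le\|\nabla v\|_q$ for $1<q<\infty$. Conversely, $v\in\LL^q(\R^d)$
belongs to $\WW^{1,q}(\R^d)$ if $\|\delta_hv\|_q$ stays bounded as $h\to0$
\cite[Proposition~9.3]{Brezis}.

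\begin{proposition}[regularity of weak solutions]\label{prop:reg}
Assume \eqref{eq:smooth}. If $u\in\WW^{1,p}(\G)$ satisfies \eqref{eq:weak2} with
$f\in\WW^{m,p}(\G)$, then $u\in\WW^{m+2,p}(\G)$ and \eqref{eq:strong} holds.
\end{proposition}

\begin{proof}
The proof of Lemma~\ref{lem:charts} only restricts charts and composes them with
affine maps. Hence $\G$ is covered by $p$-good charts of class $C^{m+1,1}$ defined
on balls, and it suffices to work in one of them. There $a,\bE,\bB,\cb$ belong to
$\WW^{m+1,\infty}(V)$, while $\cc,\cd$ belong to $\WW^{m,\infty}(V)$. By
\eqref{eq:calc}, in the sense of distributions on $V$,
\begin{equation}\label{eq:chart}
-\dv(\bB\nabla u)=\dv(a\,u\,\bE^T\cb)+a\,(f-\cc\cdot\bE\nabla u-\cd\,u).
\end{equation}
Suppose that $u\in\WW^{k+1,p}_\loc(V)$ for some $0\le k\le m$, as is the case for
$k=0$. We show that $u\in\WW^{k+2,p}_\loc(V)$.

The right-hand side of \eqref{eq:chart} is in $\WW^{k,p}_\loc$. Let
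$z:=\partial^\alpha u$ with $|\alpha|=k$. By the Leibniz rule,
$\partial^\alpha(\bB\nabla u)-\bB\nabla z$ involves at most $k$ derivatives of
$\bB$ and at most $k$ of $u$, so it is in $\WW^{1,p}_\loc$. Applying
$\partial^\alpha$ to \eqref{eq:chart} therefore gives
$\dv(\bB\nabla z)\in\LL^p_\loc$. For $\theta\in C_c^\infty(V)$, the function
$w:=\theta z\in\WW^{1,p}(\R^d)$ then satisfies
\[
\psi:=\dv(\bB\nabla w)
=\theta\dv(\bB\nabla z)+\bB\nabla z\cdot\nabla\theta+\dv(z\,\bB\nabla\theta)
\in\LL^p(\R^d).
\]
For small $h$, the functions $\delta_hw$ are supported in a fixed compact subset
of $V$, and
\[
\bB\nabla\delta_hw=\delta_h(\bB\nabla w)-(\delta_h\bB)\nabla w(\cdot+h).
\]
Since $\bB$ is Lipschitz, it follows that for all $v\in C_c^\infty(V)$
\begin{align*}
\int_V\bQ D_1\delta_hw\cdot D_1v
&=\int_{\R^d}a\,(\delta_hw)\,v-\psi\,\delta_{-h}v
 -(\delta_h\bB)\nabla w(\cdot+h)\cdot\nabla v\\
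&\le C\big(\|\nabla w\|_p+\|\psi\|_p\big)\|D_1v\|_{p^*},
\end{align*}
with $C$ independent of $h$. By Lemma~\ref{lem:local} with $\mu=1$,
$\|\delta_h\nabla w\|_p$ stays bounded as $h\to0$, so $w\in\WW^{2,p}(\R^d)$. As
$\theta$ and $\alpha$ were arbitrary, $u\in\WW^{k+2,p}_\loc(V)$.

By induction, $u\in\WW^{m+2,p}_\loc(V)$, and \eqref{eq:chart} holds a.e. Divide it
by $a$ and apply \eqref{eq:div} to $\bF=\bP\cA\nG u+u\,\cb$, for which
$a\,\bE^T\bF=\bB\nabla u+a\,u\,\bE^T\cb$. The result is \eqref{eq:strong}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems~\ref{thm:2} and~\ref{thm:4}}]
In Theorem~\ref{thm:2}, both sides of \eqref{eq:weak1} vanish for constant $v$,
so $u$ satisfies \eqref{eq:weak2} with $\cb=\cc=0$ and $\cd=0$. Thus, in both
theorems, Proposition~\ref{prop:reg} gives $u\in\WW^{m+2,p}(\G)$ and the pointwise
equation. The linear map $f\mapsto u$, defined on $\WW^{m,p}_\#(\G)$ or on
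$\WW^{m,p}(\G)$, is continuous into $\WW^{1,p}(\G)$ by Theorem~\ref{thm:1}
or~\ref{thm:3}. As a map into $\WW^{m+2,p}(\G)$ it therefore has a closed graph,
and so it is bounded.
\end{proof}

\appendix

\section{Two facts on reflexive Banach spaces}\label{app:A}

Part (i) below is the Banach--Ne\v cas--Babu\v ska theorem
\cite[Theorem~2.6]{EG}. Part (ii) is the Fredholm alternative
\cite[Theorem~6.6]{Brezis}, composed with an isomorphism.

\begin{thm}[isomorphisms and their compact perturbations]\label{thm:FA}
Let $X,Y$ be reflexive Banach spaces and let $T:X\to Y'$ be bounded and linear.
Define $T^\tp:Y\to X'$ by $\langle T^\tp y,x\rangle:=\langle Tx,y\rangle$.
\begin{enumerate}
\item[(i)] If $\|x\|_X\le C\|Tx\|_{Y'}$ for all $x\in X$ and $T^\tp$ is
injective, then $T$ is an isomorphism.
\item[(ii)] If $T$ is the sum of an isomorphism and a compact operator, then
$\dim\ker T=\dim\ker T^\tp<\infty$, and the range of $T$ is the annihilator of
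$\ker T^\tp$.
\end{enumerate}
\end{thm}

\section{A constant-coefficient estimate in \texorpdfstring{$\R^d$}{Rd}}\label{app:B}

We use two textbook theorems. Mikhlin's theorem \cite[Ch.~IV, Theorem~3]{Stein}
says that a function $\sigma$, smooth on $\R^d\setminus\{0\}$ and satisfying
$|\partial^\alpha\sigma(\xi)|\le C_\alpha|\xi|^{-|\alpha|}$ for all $\alpha$, is
a bounded Fourier multiplier on $\LL^q(\R^d)$ for $1<q<\infty$. The Riesz--Thorin
theorem \cite[Theorem~2.2.1]{HNVW} says that the logarithm of the norm of a linear
operator on $\LL^q(\R^d;\mathbb C^n)$ is a convex function of $1/q$.

\begin{lemma}[the operator $\mu^2-\Delta$]\label{lem:flat}
There are constants $K_p=K_{p^*}$, depending only on $d$ and $p\in(1,\infty)$ and
tending to $1$ as $p\to2$, with the following property. For $\mu>0$ and
$\bG=(G_0,\bG')\in C_c^\infty(\R^d;\R^{1+d})$, the Schwartz solution $v$ of
$\mu^2v-\Delta v=\mu G_0-\dv\bG'$ satisfies
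\[
\|(\mu v,\nabla v)\|_p\le K_p\|\bG\|_p .
\]
\end{lemma}

\begin{proof}
With $\zeta:=(\mu,i\xi)\in\mathbb C^{1+d}$, the solution is given by
$\widehat v=\bar\zeta^{\,T}\widehat\bG/|\zeta|^2$. Thus
$\bG\mapsto(\mu v,\nabla v)$ is the Fourier multiplier with matrix symbol
$\sigma_\mu(\xi):=\zeta\bar\zeta^{\,T}/|\zeta|^2$. Since
$\sigma_\mu(\xi)=\sigma_1(\xi/\mu)$, a dilation shows that its norm $k_q$ on
$\LL^q(\R^d;\mathbb C^{1+d})$ does not depend on $\mu$. Each entry of $\sigma_1$
is a polynomial of degree at most two divided by $1+|\xi|^2$, so $k_q<\infty$ by
Mikhlin's theorem. Each $\sigma_1(\xi)$ is an orthogonal projection of rank one,
so $k_2=1$ by Plancherel's theorem. By the Riesz--Thorin theorem, $\log k_q$ is a
finite convex function of $1/q\in(0,1)$, and hence is continuous. Take
$K_p:=\max\{k_p,k_{p^*}\}$.
\end{proof}

\end{document}
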